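\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\RR}{\operatorname{R}}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{The sharp rate for products of sets of natural density one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Suppose that $A\subseteq\N$ misses $O(x(\log x)^{-a})$ integers up to $x$, where $0<a<1$. Bettin, Koukoulopoulos, and Sanna asked how many integers the product set $A\cdot A$ can miss. We show that the answer is $x(\log x)^{-\psi(a)}\exp(-\Theta((\log\log x)^{1/3}))$, and we give a formula for $\psi(a)$ on the whole range in terms of an explicit, rapidly convergent series.
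\end{abstract}

\maketitle

\section{Introduction}
Questions on the size of a product set $A\cdot B:=\{mn: m\in A,\ n\in B\}$ go back to the multiplication table problem of Erd\H{o}s~\cite{Erdos}, where the order of magnitude was found by Ford~\cite{Ford}. Turning to infinite sets, Hegyv\'ari, Hennecart, and Pach~\cite{HHP} asked if natural density $1$ is preserved by taking products. Bettin, Koukoulopoulos, and Sanna~\cite{BKS} proved that it is, and raised the problem of the optimal rate. Put
$$\RR_x(A):=\frac{\#\{n\le x: n\notin A\}}{x},$$
and let $\psi(a)$ be the supremum of all $b$ such that $\RR_x(A)\ll(\log x)^{-a}$ implies $\RR_x(A\cdot A)\ll(\log x)^{-b}$. The argument of~\cite{BKS} gives $\psi(a)\ge a^2/(1+a)$ for $0<a<1$. In the other direction, Bettin, Bordignon, and Fazzari~\cite{BBF} observed that $\psi(a)\le a$, and gave a construction showing that
$$\psi(a)<a\quad\text{for }0<a\le0.11717,\qquad \limsup_{a\to0^+}\frac{\psi(a)}{a^2}\le\frac2{1-\log2}=6.517\dots.$$

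In this paper we compute $\psi(a)$ for every $a$. We also find the order of the second term in the logarithm of the extremal rate.

The formula requires some definitions. Let $\phi(t):=t\log t-t+1$ for $t>0$, and $\phi(0):=1$. Fix $a\in(0,1)$ and let $u\in(0,1)$ satisfy $\phi(u)=a$. For $r>0$ and $\lambda\ge0$, let $\mu=\mu(r,\lambda)$ be the non-negative root of $\mu+\mu^r=\lambda$, let $\nu=\nu(r,\lambda):=\mu^r$, and set
$$g(r,\lambda):=r(\phi(\mu)-a)+\phi(\nu)-\phi(\lambda),\qquad k(r,\lambda):=\frac{\mu\nu\log^2\mu}{\mu+r\nu}.$$
Let $r_0$ be the positive zero of $g(\cdot,1)$. For $r\ge r_0$, let $\Lambda(r)\in(u,1]$ be the zero of $g(r,\cdot)$ and put $D(r):=a-\phi(\mu(r,\Lambda(r)))$. Finally, define
\begin{equation}\label{wdef}
w:=\sum_{j\ge0}w_j,\qquad w_0(r):=\frac{k(r,u)}{D(r)},\qquad w_{j+1}(r):=\int_r^\infty\frac{k(r,\Lambda(s))}{D(r)}\,w_j(s)\,ds.
\end{equation}
Lemma~\ref{Lw} below shows that these objects are well defined, that $w$ is positive and decays exponentially, and that the series converges like an exponential series.

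\begin{theorem}\label{main}
For $a\in(0,1)$, let $r_1$ be the least $r\ge r_0$ for which
$$\int_r^\infty\big(a-\phi(\Lambda(s))\big)w(s)\,ds\le1-a,$$
and let
\begin{equation}\label{Psi}
I:=\int_{r_1}^\infty\phi(\Lambda(s))w(s)\,ds,\qquad \Psi=\Psi(a):=a\,\frac{a+I}{1+I}.
\end{equation}
Then $\psi(a)=\Psi(a)$. More precisely, there are $c_1,c_2>0$, depending only on $a$, such that every $A\subseteq\N$ with $\RR_x(A)\ll(\log x)^{-a}$ satisfies
\begin{equation}\label{upper}
\RR_x(A\cdot A)\ll(\log x)^{-\Psi(a)}\exp\big(-c_1(\log\log x)^{1/3}\big),
\end{equation}
while one such set satisfies, for all large $x$,
\begin{equation}\label{lower}
\RR_x(A\cdot A)\ge(\log x)^{-\Psi(a)}\exp\big(-c_2(\log\log x)^{1/3}\big).
\end{equation}
Moreover, $a^2<\psi(a)<a$ for all $a\in(0,1)$, and
\begin{equation}\label{small}
\psi(a)=a^2\Big(1+\big(e^{-2/3}+o(1)\big)e^{-\sqrt{2/a}}\Big)\qquad\text{as }a\to0^+.
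\end{equation}
\end{theorem}

In particular, the supremum defining $\psi(a)$ is attained. Passing to $A\cap B$ extends~\eqref{upper} to $A\cdot B$ when both sets satisfy the hypothesis. For $a\ge1$ we get $\psi(a)=1$, by monotonicity and the example $A=\N\setminus\{1\}$. We do not determine the best values of $c_1$ and $c_2$.

\subsection{Sketch of the argument}
The following heuristic is not used in the proofs. Let $L=\log\log x$, and say that $n\le x$ has profile $\lambda:[0,1]\to[0,1]$ if about $L\lambda(s)\,ds$ of its prime factors $p$ have $\log\log p\in L\cdot[s,s+ds]$. Such integers have density about $e^{-bL}$, where $b=\int_0^1\phi(\lambda)$. A divisor $d$ with $\log\log d=tL$ splits the profile on $[0,t]$ as $\lambda=\mu+\nu$. We can afford to remove $d$ from $A$ if $\int_0^t(\phi(\mu)-a)\ge0$, and to remove $n/d$ if $\int_0^t(\phi(\nu)-\phi(\lambda))\ge a-b$. One of these holds for every splitting provided that
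$$\int_0^tg(r,\lambda(s))\,ds\ge a-b$$
for some Lagrange multiplier $r>0$. The best profile starts with the constant value $u$ and then keeps this constraint tight. This leads to a Volterra equation, whose solution is~\eqref{wdef}. A second Volterra equation produces a certificate of optimality.

For~\eqref{lower} we develop the idea of~\cite{BBF} of removing integers with too few prime factors. We use multiplicative weights in the manner of~\cite{HT}. The integers missing from $A\cdot A$ are those whose count of prime factors stays below a convex barrier; linear barriers of this kind are studied in~\cite{Smirnov}.

For~\eqref{upper} we replace the smooth--rough factorization of~\cite{BKS} by a family of random ones. We pick $n\notin A\cdot A$ at random, reveal its prime factors in increasing order, and use their conditional probabilities as a profile. This description of a measure by a predictable intensity is borrowed from the theory of Poisson processes~\cite{BDM,KL}. The constraint then forces a martingale to stay above a barrier, which is responsible for the term $L^{1/3}$. The same exponent governs Brownian motion above a parabola~\cite{FS}.

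\subsection{Notations}
The letters $p,q$ denote primes, and $\Omega(n)$ counts prime factors with multiplicity. We write $n_{\le y}$ and $n_{<y}$ for the largest divisors of $n$ composed of primes $\le y$ and $<y$, and $\ell(y):=\sum_{p\le y}1/p$. Also $t^\pm:=\max\{\pm t,0\}$. Implied constants may depend on $a$, except in Section~\ref{Ssmall}.

\section{Lemmata}
We quote two standard estimates; see~\cite[Theorems 01 and 07]{HT}.

\begin{lemma}\label{LHT}
{\rm(i)} If $f$ is multiplicative and $0\le f\le1$, then
$$\sum_{n\le x}f(n)\ll x\exp\Big(-\sum_{p\le x}\frac{1-f(p)}p\Big).$$
{\rm(ii)} There is $c>0$ such that $\#\{n\le x:n_{\le y}>Y\}\ll xe^{-c\log Y/\log y}$ for $2\le y\le Y\le x$.
\end{lemma}

By convexity, $g(r,\lambda)$ is the minimum of $r(\phi(m)-a)+\phi(\lambda-m)-\phi(\lambda)$ over $m\in[0,\lambda]$. For $\lambda>0$, implicit differentiation gives $\partial_r\mu=-\mu\nu\log\mu/(\mu+r\nu)$ and
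\begin{equation}\label{der}
\partial_rg=\phi(\mu)-a,\qquad\partial_r^2g=-k,\qquad\partial_\lambda g=\log\frac\nu\lambda,\qquad\lambda\,\partial_\lambda^2g=\frac{(r-1)\mu}{\mu+r\nu}.
\end{equation}
Thus $g$ is strictly decreasing in $\lambda$. For $\lambda\in(0,1]$ it is strictly concave in $r$, and $\mu$ increases from $0$ to $\lambda$ as $r$ runs over $(0,\infty)$.

\begin{lemma}\label{Lw}
The number $r_0$ and the function $\Lambda$ are well defined, with $\Lambda(r_0)=1$, $\Lambda'<0$, and $\Lambda(r)\to u$ as $r\to\infty$. We have $D(r)\gg1/r$. The series~\eqref{wdef} converges to a positive, continuous, exponentially decaying function, and
\begin{equation}\label{flat}
g(r,u)+\int_r^\infty g(r,\Lambda(s))w(s)\,ds=1-a\qquad(r\ge r_0).
\end{equation}
\end{lemma}

\begin{proof}
For $\lambda\in(0,1]$, the concave function $g(\cdot,\lambda)$ starts at $0$ with slope $1-a$, and its slope tends to $\phi(\lambda)-a$. It therefore has a unique positive zero if $\lambda>u$. For $\lambda=u$ it is increasing, and $\phi(\nu)-a\le g(r,u)\le1-a$ shows that its limit is $1-a$. Hence $g(r,u)>0\ge g(r,1)$ for $r\ge r_0$, so $\Lambda(r)$ exists and tends to $u$. At $\lambda=\Lambda(r)$ we have $rD(r)=\phi(\nu)-\phi(\lambda)>0$. So $\mu>u$ there, and by convexity $rD(r)\ge\phi(1-\mu)\ge\phi(1-u)$. Also $\Lambda'=D/\partial_\lambda g<0$.

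Since $k\le\mu^r\log^2\mu$, the function $B(r):=\max_{u\le\lambda\le\Lambda(r)}k(r,\lambda)/D(r)$ decays exponentially. By induction, $0<w_j(r)\le B(r)(\int_r^\infty B)^j/j!$. This gives the stated properties of $w$, together with
$$D(r)w(r)=k(r,u)+\int_r^\infty k(r,\Lambda(s))w(s)\,ds.$$
As $g(r,\Lambda(r))=0$, this equation says that the left side of~\eqref{flat} has second derivative $0$. That side also tends to $1-a$, because $0\le g(r,\Lambda(s))\le g(r,u)\le1$ for $s\ge r$.
\end{proof}

Put $\tau:=a/(1+I)$ and $t(r):=\tau(1+\int_r^\infty w)$. By~\eqref{Psi} and the definition of $r_1$,
\begin{equation}\label{tau}
\Psi=\tau(a+I),\qquad a-\Psi=\tau(1-a),\qquad t(r_1)\le1,
\end{equation}
and $t(r_1)=1$ if $r_1>r_0$. The extremal profile is the non-decreasing function $\lambda^*:[0,1]\to[u,1]$ given by
$$\lambda^*=u\text{ on }[0,\tau],\qquad\lambda^*(t(r))=\Lambda(r)\text{ for }r\ge r_1,\qquad\lambda^*=1\text{ on }(t(r_1),1].$$

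\begin{lemma}\label{Lprofile}
We have $\int_0^1\phi(\lambda^*)=\Psi$. For every $t\in(\tau,1]$ there is $r\ge r_0$ such that $\int_0^tg(r,\lambda^*)=a-\Psi$.
\end{lemma}

\begin{proof}
The first claim is~\eqref{tau}. If $t=t(r)$ with $r\ge r_1$, the second follows from~\eqref{flat}. If $t>t(r_1)$, then $r_1=r_0$, and $r=r_0$ works since $g(r_0,1)=0$.
\end{proof}

The next lemma is the certificate of optimality. We write $\phi_\rho:=\phi(\Lambda(\rho))$.

\begin{lemma}\label{Ldual}
For each $\rho\ge r_0$ there is a positive measure $\varpi=c_\rho\delta_\rho+v(r)\,dr$ on $[\rho,\infty)$, with $c_\rho=0$ if $\rho=r_0$, whose total mass $\|\varpi\|$ satisfies $(a-\Psi)\|\varpi\|\ge\Psi-\phi_\rho$ and which has the following properties.
\begin{itemize}
\item[(i)] $\int(r-1)^+d\varpi\le1$, $\int(1+r)\,d\varpi\ll1$, and $v(r)\gg_R1$ for $\rho\le r\le R$, all uniformly in $\rho$.
\item[(ii)] $\phi(\lambda)-\phi_\rho\ge c_\rho\,g(\rho,\lambda)+\int_\rho^\infty g(r,\lambda)^+v(r)\,dr$ for all $\lambda\ge0$.
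\end{itemize}
\end{lemma}

\begin{proof}
Let $c_\rho:=\log\Lambda(\rho)/\partial_\lambda g(\rho,\Lambda(\rho))\ge0$ and
$$H_s(\lambda):=\phi(\lambda)-\phi_\rho-\int_{[\rho,s]}g(r,\lambda)\,d\varpi(r).$$
We define $v$ on $[\rho,\infty)$ by
\begin{equation}\label{veq}
v(s)=\frac{\Lambda'(s)}{\partial_\lambda g(s,\Lambda(s))}\,H_s''(\Lambda(s)).
\end{equation}
This is a linear Volterra equation of the second kind with continuous data, so it has a unique continuous solution. By~\eqref{veq}, $H_s'(\Lambda(s))$ is constant in $s$, and it vanishes at $s=\rho$. The same then holds for $H_s(\Lambda(s))$. Thus $H_s$ has a double zero at $\Lambda(s)$.

Suppose that $\varpi\ge0$ on $[\rho,s]$, as is the case for $s=\rho$. At $\lambda=\Lambda(s)$ we have
\begin{equation}\label{mass}
\int_{[\rho,s]}\log\frac\lambda{\nu(r,\lambda)}\,d\varpi(r)=\log\frac1\lambda.
\end{equation}
Since $\nu\le\min\{\lambda,\lambda^r\}$, it follows that $\int_{[\rho,s]}(r-1)^+d\varpi\le1$. (If $\lambda=1$, then $s=\rho=r_0$ and the integral is $0$.) By~\eqref{der}, for all $\lambda>0$,
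$$\lambda H_s''(\lambda)\ge1-\max_{r_0\le r\le s}\frac\mu{\mu+r\nu}>0.$$
So $H_s$ is convex, hence non-negative, and~\eqref{veq} gives $v(s)\gg_R1$ if $s\le R$. By continuity, $v$ therefore stays positive on $[\rho,\infty)$, and these conclusions hold for every $s$. The integrand in~\eqref{mass} is at least $\mu(r_0,u)$, so $\|\varpi\|\ll1$. This proves (i).

The set of $r>\rho$ with $g(r,\lambda)>0$ is an interval $(\rho,s)$, where $\rho\le s\le\infty$. Hence (ii) is the inequality $H_s(\lambda)\ge0$, or its limit as $s\to\infty$. For $u<\lambda\le\Lambda(\rho)$ we have equality, that is, $\phi(\lambda)-\phi_\rho=\int g(r,\lambda)^+d\varpi(r)$. This extends to $\lambda=u$ by monotone convergence. Combining it with~\eqref{flat}, we get
$$(1-a)\|\varpi\|=a-\phi_\rho+\int_\rho^\infty\big(\phi(\Lambda(s))-\phi_\rho\big)w(s)\,ds.$$
The integrand has the sign of $s-\rho$, so replacing the lower limit by $r_1$ does not increase the integral. Multiplying by $\tau$ and using~\eqref{tau}, we obtain $(a-\Psi)\|\varpi\|\ge\Psi-\phi_\rho t(r_1)\ge\Psi-\phi_\rho$.
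\end{proof}

\begin{lemma}\label{Lconvex}
Let $C>0$ and $\theta:=1/(6C)$. Suppose that $G\ge0$ and $\lambda G''(\lambda)\le C$ on $(0,\infty)$, and that $G'\le C$ on $(0,1]$. Then
$$\lambda\big(e^{-\theta G'(\lambda)}-1+\theta G'(\lambda)\big)\le\tfrac12\theta G(\lambda)\qquad(0<\lambda\le1).$$
\end{lemma}

\begin{proof}
Let $f(t):=e^{-t}-1+t=t^2\int_0^1(1-s)e^{-st}ds$, and take $t=G'(\lambda)/C\le1$. Taylor's formula gives
$$0\le G(\lambda e^{-t})\le G(\lambda)+G'(\lambda)\lambda(e^{-t}-1)+C\lambda\phi(e^{-t})=G(\lambda)-C\lambda f(t).$$
The integral formula shows that $f(t/6)\le(e/36)f(t)\le f(t)/12$, and the claim follows.
\end{proof}

The last lemma is a crude case of Mogul'ski\u{\i}'s small deviation estimates~\cite{Mog}.

\begin{lemma}\label{Ltube}
Let $H$ be large. Consider a finite sequence of independent centered random variables, bounded by $1$, of total variance at most $H^3$. With probability at least $e^{-O(H)}$, all partial sums lie in $[-H,H]$.
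\end{lemma}

\begin{proof}
After appending further variables, we can cut the sequence into $O(H)$ blocks, each of variance between $H^2/100$ and $H^2/50$. Within a block, the sum moves by more than $H/2$ with probability at most $2/25$, by Kolmogorov's inequality. The total of the block has a prescribed sign with probability at least $1/3$, by the Berry--Esseen theorem. So with probability at least $1/4$ the sum moves by at most $H/2$, and the total has sign opposite to the current position. If this happens in every block, the sum lies in $[-H/2,H/2]$ at the end of each block and in $[-H,H]$ throughout.
\end{proof}

\section{Proof of Theorem~\ref{main}}
The identity $\psi(a)=\Psi(a)$ follows from~\eqref{upper} and~\eqref{lower}. The bounds $a^2<\Psi(a)<a$ hold because $0<I<\infty$. It remains to prove the three displayed estimates.

\subsection{Proof of Equation~\eqref{lower}}
Let $J(y):=\lceil\ell(y)\rceil$, so that $e^{J(y)}\asymp\log y$ for $y\ge2$. For positive integers $j,L$ with $\tau L<j\le L$, put $t=j/L$ and fix $r$ as in Lemma~\ref{Lprofile}. Define non-decreasing functions on $[0,1]$ by
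$$\alpha(s):=\mu(r,\lambda^*(s)),\qquad\beta(s):=\begin{cases}\alpha(s)^r,&s\le t,\\ \lambda^*(s),&s>t.\end{cases}$$
Let $\alpha_{j,L}$ and $\beta_{j,L}$ be the completely multiplicative functions with values $\alpha(\ell(p)/L)$ and $\beta(\ell(p)/L)$ at the primes with $\ell(p)\le L$, and value $1$ at the other primes. We let $A$ consist of the $n\in\N$ satisfying none of the following:
\begin{itemize}
\item[(a)] $\Omega(n)\le uJ(n)$;
\item[(b)] $\alpha_{j,L}(n)\exp\big(L\int_0^t(1-\alpha)\big)\ge Le^{aj}$ for some pair $(j,L)$ with $j=J(n)$;
\item[(c)] $\beta_{j,L}(n)\exp\big(L\int_0^1(1-\beta)\big)\ge Le^{aL}$ for some pair $(j,L)$ with $0\le L-J(n)\le2$.
\end{itemize}
We will use that, for monotone $f:[0,1]\to[0,1]$ and $s\in[0,1]$,
\begin{equation}\label{riemann}
\sum_{\ell(p)\le sL}\frac{f(\ell(p)/L)}p=L\int_0^sf+O(1).
\end{equation}

\begin{proposition}
We have $\RR_x(A)\ll(\log x)^{-a}$.
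\end{proposition}

\begin{proof}
Let $J(y)=i\ge1$ and consider the integers $n\le y$ with $J(n)=i$. By Lemma~\ref{LHT}(i), the number satisfying (a) is at most $\sum_{n\le y}u^{\Omega(n)-ui}\ll ye^{-ai}$. There are $O(i)$ relevant pairs $(j,L)$ in (b) and (c). By Lemma~\ref{LHT}(i) and~\eqref{riemann}, each accounts for $O(ye^{-ai}/i)$ integers. We apply this with $i=J(x)$ and $i=J(x)-1$. The remaining $n\le x$ have $\ell(n)<\ell(x)-1$, so there are $O(\sqrt x)$ of them.
\end{proof}

Now let $x$ be large, $L:=J(x)$ and $H:=L^{1/3}$. Write $\Omega(n;s)$ for the number of prime factors $p$ of $n$ with $\ell(p)\le sL$, counted with multiplicity.

\begin{proposition}\label{Pbarrier}
If $\sqrt x<n\le x$ and $\Omega(n;s)\le\big(L\int_0^s\lambda^*-H\big)^+$ for all $s\in[0,1]$, then $n\notin A\cdot A$.
\end{proposition}

\begin{proof}
Suppose that $n=dm$ with $d,m\in A$ and $d\le m$, and let $j=J(d)$. If $j\le\tau L$, then $\Omega(d)\le\Omega(n;j/L)\le uj$, contradicting $d\in A$. So $j>\tau L$. Also $m>x^{1/4}$, whence $J(m)\ge L-2$. Since $\beta_{j,L}(n)=\alpha_{j,L}(d)^r\beta_{j,L}(m)$, the failure of (b) for $d$ and of (c) for $m$ gives
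$$\log\beta_{j,L}(n)<(r+1)\log L+L\Big(a-r\int_0^t(1-a-\alpha)-\int_0^1(1-\beta)\Big).$$
We have the identity
\begin{equation}\label{gid}
g(r,\lambda)+\phi(\lambda)=\lambda\log\nu+r(1-a-\mu)+1-\nu.
\end{equation}
Together with Lemma~\ref{Lprofile}, it shows that the coefficient of $L$ above equals $\int_0^1\lambda^*\log\beta$.

On the other hand, $-\log\beta$ is non-negative and non-increasing, and on $[0,\tau]$ it is a constant $\ge r\log(1/u)$. Partial summation and the hypothesis give
$$\log\beta_{j,L}(n)\ge L\int_{H/(uL)}^1\lambda^*\log\beta\ge L\int_0^1\lambda^*\log\beta+rH\log(1/u).$$
As $r\ge r_0$, the two bounds are incompatible for large $x$.
\end{proof}

To count these integers, let $\mathcal P$ be the set of primes $p\le x^{1/(3L)}$ with $\ell(p)>3H/u$, and put $\lambda^*_p:=\lambda^*(\ell(p)/L)$. Form a random squarefree integer $m$ by including each $p\in\mathcal P$ independently with probability $\lambda^*_p/(p+\lambda^*_p)$. Let $\mathcal M$ be the set of outcomes for which $\Omega(m;s)$ is within $H$ of its mean for all $s$. Lemma~\ref{Ltube} gives $\PP(\mathcal M)\ge e^{-O(H)}$. For $m\in\mathcal M$, partial summation and~\eqref{riemann} give
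$$\log\big(m\,\PP(\{m\})\big)=\sum_{p\mid m}\log\lambda^*_p-\sum_{p\in\mathcal P}\log\Big(1+\frac{\lambda^*_p}p\Big)=(\Psi-1)L+O(H).$$
Therefore $\sum_{m\in\mathcal M}1/m\ge e^{(1-\Psi)L-O(H)}$.

Each $m\in\mathcal M$ has $\Omega(m;s)=0$ for $sL\le3H/u$, and $\Omega(m;s)\le L\int_0^s\lambda^*-2H+O(1)$ for larger $s$. In particular $m\le x^{1/3}$. Proposition~\ref{Pbarrier} thus applies to all the integers $mq$ with $m\in\mathcal M$ and $\sqrt x<q\le x/m$. These are distinct, and their number is
$$\gg\frac x{\log x}\sum_{m\in\mathcal M}\frac1m\ge xe^{-\Psi L-O(H)}.$$
This proves~\eqref{lower}.

\subsection{Random factorizations}
Let now $A$ be any set with $\RR_y(A)\ll(\log y)^{-a}$, and let $E:=\N\setminus A$. Let $\eps>0$ be small, let $x$ be large in terms of $\eps$ and $A$, and put
$$L:=\log\log x,\qquad z:=x^{1/(2L^2)},\qquad b:=\Psi+\eps L^{-2/3},\qquad\kappa:=a-b.$$
Note that $\ell(z)=L+O(\log L)$ and $\kappa\gg1$. Let
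$$F:=\{n\in(x/2,x]\cap\N:\ n\notin A\cdot A,\ \ n_{\le y}\le y^{L^2}\text{ for all }y\in[2,z]\}.$$
Lemma~\ref{LHT}(ii), applied at the points $y=2^{2^i}$, shows that the last condition removes only $O(xe^{-2L})$ integers. By dyadic summation,~\eqref{upper} follows if $|F|<xe^{-bL}$ for some $\eps=\eps(a)>0$. So we assume that
\begin{equation}\label{contra}
|F|\ge xe^{-bL}
\end{equation}
and seek a contradiction.

Let $K:=(\log L)^2$ and $\Gamma:=\{r_0+i/L:i=0,1,\dots\}\cap[r_0,L]$. We call an event \emph{negligible} if its probability is $O_A(L^{O(1)}e^{-K})$. Implied constants never depend on $\eps$. They depend on $A$ only in bounds used to show that an event is negligible.

Choose $n\in F$ uniformly, and let $\omega_p$, for $p\le z$, be uniform on $[0,1]$, all independent. Set
$$\pi_p:=\PP(p\mid n\ \big|\ n_{<p}),\qquad\lambda_p:=\min\{1,p\pi_p\}.$$
We regard these as functions of $n_{<p}$, with $\pi_p:=1/p$ at values of probability $0$. Given $r\ge r_0$, write $\mu_p=\mu(r,\lambda_p)$ and $\nu_p=\nu(r,\lambda_p)$, and put
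$$\xi_p:=\one[\,p\mid n,\ p\pi_p\omega_p<\lambda_p\,],\qquad\eta_p=\eta_p(r):=\one[\,p\mid n,\ p\pi_p\omega_p<\mu_p\,].$$
The \emph{past} at $p$ consists of $n_{<p}$ and the $\omega_q$ with $q<p$. Given the past, $\xi_p$ and $\eta_p\le\xi_p$ have means $\lambda_p/p$ and $\mu_p/p$. For a function $f$, let
$$\langle f\rangle_p:=\frac{f(\lambda_p)}p+f'(\lambda_p)\Big(\xi_p-\frac{\lambda_p}p\Big).$$
Here and below, a product is read as $0$ when one factor vanishes and the other is undefined. For $1\le y\le z$, we define
\begin{align*}
N&:=\sum_{p\le z}\langle\phi\rangle_p=\sum_{p\le z}\Big(\xi_p\log\lambda_p+\frac{1-\lambda_p}p\Big),\\
U_r(y)&:=\sum_{p\le y}\Big(\eta_p\log\mu_p+\frac{1-a-\mu_p}p\Big),\\
V_r(y)&:=\sum_{p\le y}\Big((\xi_p-\eta_p)\log\frac{\nu_p}{\lambda_p}-\eta_p\log\lambda_p+\frac{\mu_p}p\Big),\\
X_r(y)&:=rU_r(y)+V_r(y)=\sum_{p\le y}\langle g(r,\cdot)\rangle_p.
\end{align*}
The last equality follows from~\eqref{der} and~\eqref{gid}. Finally, let
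$$\bar X_r(y):=\sum_{p\le y}\frac{g(r,\lambda_p)}p,\qquad\bar U_r(y):=\partial_r\bar X_r(y)=\sum_{p\le y}\frac{\phi(\mu_p)-a}p.$$
Then $M_r:=X_r-\bar X_r$ and $U_r-\bar U_r$ are martingales in $y$.

\begin{proposition}\label{Preg}
Outside a negligible event, the following hold for all $y\le z$ and all distinct $r,s\in\Gamma$.
\begin{itemize}
\item[(i)] $N\le bL+K$.
\item[(ii)] Each of the following is $O(K\sqrt L)$:
$$N-\sum_{p\le z}\frac{\phi(\lambda_p)}p,\qquad U_r(y)-\bar U_r(y),\qquad\frac{M_r(y)}r,\qquad\frac{M_r(y)-M_s(y)}{r-s}.$$
\item[(iii)] The jumps of $U_r$ are $O(K)$. If $|r-s|=1/L$, then $U_r(y)-U_s(y)\ll K^2$. For all real $t\ge r_0$ we have $\partial_tX_t(y)\ll KL$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) We have $n_{\le z}\le\sqrt x$. So Lemma~\ref{LHT}(i) and~\eqref{contra} give
$$\PP(n_{\le z}=m)\ll e^{bL}\cdot\frac1m\prod_{p\le z}\Big(1-\frac1p\Big).$$
The factor after $e^{bL}$ is a probability measure on the integers $m=m_{\le z}$, under which the exponents of the primes are independent and $p\mid m$ has probability $1/p$. Almost surely, $e^N=\prod_{p\le z}\lambda_p^{\one[p\mid n]}e^{(1-\lambda_p)/p}$. Under that measure, each factor has conditional mean at most $1$. Hence $\EE e^N\ll e^{bL}$, and we apply Markov's inequality.

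(ii) For $r\ge r_0$ and $0<\lambda\le1$ we have $\max\{\mu,\mu^r\}\ge\lambda/2$. With~\eqref{der}, this gives
\begin{equation}\label{bounds}
|\log\mu|+|\partial_r\log\mu|+r^{-1}|\partial_\lambda g|+|\partial_r\partial_\lambda g|\ll\log(2/\lambda),\qquad0\le\partial_r\mu\ll1.
\end{equation}
So each quantity has the form $\sum h_p(\zeta_p-\EE[\zeta_p\mid\text{past}])$, where $\zeta_p$ is $\xi_p$ or $\eta_p$, and $h_p\ll\log(2/\lambda_p)$ is determined by the past. For $\theta=\pm L^{-1/2}$, the conditional mean of the exponential of $\theta$ times the $p$-th term is at most
$$\exp\Big(\frac{\lambda_p}p\big(e^{\theta h_p}-1-\theta h_p\big)\Big)\le e^{O(1/(pL))}.$$
The maximal inequality for non-negative supermartingales gives the claim.

(iii) Outside a negligible event we have $\lambda_p\ge e^{-K}$ whenever $\xi_p=1$, by a union bound. We may also assume that $\sum\xi_p\le2L$, and that $\sum|\eta_p(r)-\eta_p(s)|\le K$ when $|r-s|=1/L$. Indeed, the exponentials of these two sums have means at most $e^{(e-1)\ell(z)}$ and $O(1)$. The assertions now follow from~\eqref{bounds} and $|\partial_rg|\le1$.
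\end{proof}

The hypothesis on $A$ enters only through the next result.

\begin{proposition}\label{Pkey}
Outside a negligible event, for all $r\in\Gamma$ and $y\le z$,
$$U_r(y)\ge-2K\qquad\text{or}\qquad V_r(y)\ge\kappa L-2K.$$
\end{proposition}

\begin{proof}
We may fix $r$. For squarefree $d>1$ with largest prime factor $q=q(d)\le z$, let $\mathcal D_d$ be the event $\prod_{p\le q}p^{\eta_p}=d$. On this event $d\mid n$ and $d\le q^{L^2}\le\sqrt x$, and either $d\in E$ or $n/d\in E$. We only consider $d$ with $d\le q^{L^2}$.

Conditioning on the past at each prime in turn, we find
$$\EE\big[e^{-U_r(q)}\one_{\mathcal D_d}\big]\le e^{-(1-a)\ell(q)}\prod_{p\mid d}\frac{e^{1/p}}p\ll\frac{L^3}{d(\log d)^{1-a}}.$$
By partial summation,
\begin{equation}\label{first}
\sum_{d\in E}\EE\big[e^{-U_r(q)}\one_{\mathcal D_d}\big]\ll L^4.
\end{equation}

Next we condition on $n$ and average over the $\omega_p$. Apart from the factor $e^{-\mu_p/p}$, a prime $p\mid d$ contributes at most $\lambda_p\mu_p/(p\pi_p)\le\mu_p$ to the mean of $e^{-V_r(q)}\one_{\mathcal D_d}$. Any other prime $p\le q$ contributes $1$. Thus
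$$\EE\big[e^{-V_r(q)}\one_{\mathcal D_d}\ \big|\ n\big]\le d\,\Pi(d,n),\qquad\Pi(d,n):=\prod_{p\mid d}\frac{\mu_p}p\prod_{p\le q}\Big(1+\frac{\mu_p}p\Big)^{-1}.$$
Fix $m\le x/2$ and put $Y=x/m$. We claim that
\begin{equation}\label{spread}
\sum_{d:\ dm\in F}\Pi(d,dm)\ll\frac{L^2}{\log Y}.
\end{equation}
To see this, build a random squarefree integer $\delta$ by running through the primes $p\le z$ in increasing order. Include $p$ with probability $\mu_p/(p+\mu_p)$, where $\mu_p$ is evaluated at $\delta_{<p}m_{<p}$. Then $\Pi(d,dm)$ is the probability that $\delta_{\le q}=d$. If $dm\in F$, then $Y/2<d\le Y$, and so $q^{2L^2}\ge d^2>Y$. The sum in~\eqref{spread} is therefore at most the expected value of $\sum1/q$, taken over the primes $q\le z$ with
$$q>Y^{1/(2L^2)},\qquad Y/2<q\,\delta_{<q}\le Y.$$
Since $\delta_{<q}$ is non-decreasing in $q$, these primes lie in $[q_0,2q_0)$, where $q_0$ is the least of them. Their reciprocals sum to $O(1/\log q_0)$, and~\eqref{spread} follows. Writing $n=dm$ and using $d\le x/m$ and~\eqref{contra}, we obtain
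\begin{equation}\label{second}
\sum_d\EE\big[e^{-V_r(q)}\one_{\mathcal D_d}\one[n/d\in E]\big]\ll e^{bL}\sum_{\substack{m\in E\\ \sqrt x/2<m\le x/2}}\frac{L^2}{m\log(x/m)}\ll L^3e^{-\kappa L}.
\end{equation}

By~\eqref{first},~\eqref{second} and Markov's inequality, outside a negligible event every prime $q$ with $\eta_q=1$ has $U_r(q)\ge-K$ or $V_r(q)\ge\kappa L-K$. Also $U_r(1)=0$. It remains to fill the gaps between these points. For fixed $q$, which we now allow to be $1$, the products
$$\prod_{q<p\le y}(1-\eta_p)e^{\mu_p/p}\qquad\text{and}\qquad\prod_{q<p\le y}(1-\eta_p)\Big(\frac{\lambda_p}{\nu_p}\Big)^{\xi_p}$$
are non-negative supermartingales in $y$. Given the history up to $q$, each of them ever exceeds $e^K$ with probability at most $e^{-K}$. We sum over $q$, using $\PP(\eta_q=1)\le1/q$. It follows that, outside a negligible event, neither $U_r$ nor $V_r$ falls by more than $K$ from its value at the last point $q\le y$ with $\eta_q=1$ or $q=1$.
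\end{proof}

\subsection{Proof of Equation~\eqref{upper}}
Outside the negligible events above, Proposition~\ref{Pkey} gives, for $r\in\Gamma$,
\begin{equation}\label{cross}
-O(K^2)\le U_r(y)<-2K\quad\Longrightarrow\quad X_r(y)\ge\kappa L-O(rK^2).
\end{equation}
For $r\in\Gamma$, let $\sigma_r$ be the least prime $p\le z$ with $U_r(p)<-2K$, or $z$ if there is none. For other $r\ge r_0$, let $\sigma_r$ be its value at the next point of $\Gamma$, or $1$ if $r>\max\Gamma$. These are stopping times. Put
$$S_r:=X_r(\sigma_r)-\kappa L,\qquad T_r:=\sum_{\sigma_r<p\le z}\frac{g(r,\lambda_p)^+}p.$$

By Dini's theorem, $\phi(\mu(r,\lambda))\to\phi(\lambda)$ uniformly on $[0,1]$ as $r\to\infty$. Proposition~\ref{Preg} gives $\sum_{p\le z}\phi(\lambda_p)/p\le(\Psi+o(1))L$. So there is a constant $r_2=r_2(a)\ge r_0+1$ with
\begin{equation}\label{end}
\bar U_r(z)\le-\tfrac12(a-\Psi)L\qquad(r\ge r_2-1).
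\end{equation}
Let $\rho$ be the least point of $\Gamma$ such that $U_r(z)<-2K$ for all $r\in\Gamma$ with $r\ge\rho$. Then $\rho\le r_2$. By~\eqref{cross} and Proposition~\ref{Preg}(iii),
\begin{equation}\label{Slow}
S_r\ge-O(rK^2)\quad(r\ge\rho),\qquad X_\rho(z)\ge\kappa L-O(K^2)\quad\text{if }\rho>r_0.
\end{equation}
For the second bound we used that $U_{\rho-1/L}(z)\ge-2K$. The first is trivial when $r>\max\Gamma$.

We first show that $S_r$ and $T_r$ are small on average.

\begin{proposition}\label{Pslack}
Outside a negligible event, $\int_{r_2}^{r_2+1}(S_r^++T_r)\,dr\ll\eps L^{1/3}$.
\end{proposition}

\begin{proof}
For the moment, let $\rho$ be any fixed point of $\Gamma\cap[r_0,r_2]$, and let $\varpi$ be as in Lemma~\ref{Ldual}. The function
$$G_p(\lambda):=\phi(\lambda)-\phi_\rho-c_\rho\,g(\rho,\lambda)-\int_\rho^\infty\one[p\le\sigma_r]\,g(r,\lambda)v(r)\,dr$$
is determined by the past at $p$. By Lemma~\ref{Ldual}(ii),
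\begin{equation}\label{Gpos}
G_p(\lambda)\ge\int_\rho^\infty\one[p>\sigma_r]\,g(r,\lambda)^+v(r)\,dr\ge0\qquad(\lambda\ge0).
\end{equation}
By~\eqref{der} and Lemma~\ref{Ldual}(i), we have $0\le\lambda G_p''\le1+\|\varpi\|\ll1$. For $\lambda\le1$,~\eqref{bounds} then gives $G_p'(\lambda)\le G_p'(1)\le O(\int r\,d\varpi)=O(1)$. So Lemma~\ref{Lconvex} applies with some $\theta\gg1$. It shows that $\exp(-\theta\langle G_p\rangle_p+\theta G_p(\lambda_p)/(2p))$ has conditional mean at most $1$. Hence, outside a negligible event,
$$\sum_{p\le z}\langle G_p\rangle_p\ge\frac12\sum_{p\le z}\frac{G_p(\lambda_p)}p-O(K)\ge\frac12\int_\rho^\infty T_r\,v(r)\,dr-O(K).$$
There are $O(L)$ choices of $\rho$, so this also holds for the random $\rho$ defined above.

For that $\rho$, Proposition~\ref{Preg}(i) and~\eqref{Slow} give (recall that $c_{r_0}=0$)
\begin{align*}
\sum_{p\le z}\langle G_p\rangle_p&=N-\phi_\rho\,\ell(z)-c_\rho X_\rho(z)-\int_\rho^\infty X_r(\sigma_r)v(r)\,dr\\
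&\le\big(b-\phi_\rho-\kappa\|\varpi\|\big)L-\int_\rho^\infty S_r\,v(r)\,dr+O(K^2).
\end{align*}
By Lemma~\ref{Ldual}, $b-\phi_\rho-\kappa\|\varpi\|\le(b-\Psi)(1+\|\varpi\|)\ll\eps L^{-2/3}$. Also $\int S_r^-v\,dr\ll K^2$, by~\eqref{Slow} and Lemma~\ref{Ldual}(i). Therefore $\int_\rho^\infty(S_r^++T_r)v\,dr\ll\eps L^{1/3}$, and $v\gg1$ on $[r_2,r_2+1]$.
\end{proof}

Rounding $r\in[r_2,r_2+1]$ up to $\Gamma$ changes $S_r$ and $T_r$ by $O(K)$. So by Fubini's theorem and Markov's inequality there are a non-random $r\in\Gamma\cap[r_2,r_2+2]$ and an event $\mathcal G$ of probability $1-O(\sqrt\eps)$ on which all the conclusions above hold and
\begin{equation}\label{good}
S_r^++T_r\le\sqrt\eps\,L^{1/3}.
\end{equation}
We fix this $r$, and show that the martingale $M_r$ fluctuates too much for~\eqref{good} to be so likely.

Let $\Delta:=\sqrt\eps\,L^{2/3}$. Starting after $\sigma_r$, add up the increments of $M_r$ until their conditional variances sum to at least $\Delta$. If the primes $p\le z$ run out first, continue with independent random signs. Let $Z$ be the total. Then $\EE Z=0$ and $\Delta\le\EE Z^2\le\Delta+O(1)$. By~\eqref{bounds}, the increment at $p$ has conditional second and fourth moments $O(1/p)$. The Burkholder--Rosenthal inequality~\cite[Theorem 21.1]{Burk} bounds $\EE Z^4$, up to a constant, by the mean square of the sum of the conditional variances plus the sum of the fourth moments of the increments. So $\EE Z^4\ll\Delta^2+L\ll\Delta^2$, and H\"older's inequality yields
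\begin{equation}\label{anti}
\EE Z^-=\tfrac12\EE|Z|\gg\sqrt\Delta.
\end{equation}

Now suppose that $\mathcal G$ occurs. Then $U_r(\sigma_r)\ll K$, so $\bar U_r(\sigma_r)\ll K\sqrt L$. Since $|\partial_rg|\le1$,~\eqref{end} gives $\ell(z)-\ell(\sigma_r)\gg L$. If $\lambda_p<u$, then $g(r,\lambda_p)\ge g(r_0,u)>0$. By~\eqref{good}, the primes $p>\sigma_r$ of this kind have $\sum1/p\ll L^{1/3}$. At every other prime the conditional variance is $\gg1/p$. Hence the sum defining $Z$ stops at a prime $y\le z$ with
$$\ell(y)-\ell(\sigma_r)\ll\Delta,\qquad\bar U_r(y)\ll\Delta.$$
Moreover $\ell(y)\gg L$, because $g(r,\cdot)$ is bounded on $[0,1]$ and $\bar X_r(\sigma_r)\ge\kappa L-o(L)$ by~\eqref{Slow}. Thus $\sum_{p\le y}\phi(\lambda_p)/p\le\bar U_r(y)+a\ell(y)\le(a+o(1))\ell(y)$. It follows that the primes $p\le y$ with $\phi(\lambda_p)\le(1+a)/2$ have $\sum1/p\gg L$. Consequently
$$-\partial_s\bar U_s(y)=\sum_{p\le y}\frac{k(s,\lambda_p)}p\asymp L\qquad(|s-r|\le1).$$
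So there are points $s_-<s_+$ of $\Gamma$, within $O(\Delta/L)$ of $r$, such that $\bar U_{s_-}(y)\ge\Delta$ and $\bar U_{s_+}(y)\le-\Delta$. By Proposition~\ref{Preg}(ii), $U_{s_-}(y)>0$ and $U_{s_+}(y)<-2K$. Let $s$ be the first point of $\Gamma$ after $s_-$ with $U_s(y)<-2K$. By Proposition~\ref{Preg}(iii) and~\eqref{cross}, we have $X_s(y)\ge\kappa L-O(K^2)$. Furthermore,
$$X_s(y)-X_r(y)\ll|s-r|\big(\Delta+K\sqrt L\big)\ll\Delta^2/L=\eps L^{1/3}.$$
On $\mathcal G$ we therefore have
$$Z=X_r(y)-X_r(\sigma_r)-\sum_{\sigma_r<p\le y}\frac{g(r,\lambda_p)}p\ge-O(\eps L^{1/3})-S_r-T_r\ge-O\big(\eps^{1/4}\sqrt\Delta\big).$$
By the Cauchy--Schwarz inequality, the complement of $\mathcal G$ also contributes $O(\eps^{1/4}\sqrt\Delta)$ to $\EE Z^-$. This contradicts~\eqref{anti} if $\eps$ is small enough in terms of $a$. Hence~\eqref{contra} is false, and~\eqref{upper} is proved.

\subsection{Proof of Equation~\eqref{small}}\label{Ssmall}
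Here $a\to0^+$, implied constants are absolute, and all estimates are uniform in $r\ge r_0$. Let $h:=\log(1/u)$. From $a=1-(1+h)e^{-h}$ we get
$$h=\sqrt{2a}+\tfrac23a+O(a^{3/2}).$$
The equation $g(r_0,1)=0$ and the minimum property of $g$ give $\phi(\nu(r_0,1))\le ar_0\le1$. Since $\nu(r_0,1)<1-u$, we have $r_0\sim1/a$. For $\lambda\le1$ we have $\nu\le(1-\nu)^r\le e^{-r\nu}$. Hence $\nu\le(\log r)/r$, and $\nu\log(e/\nu)\ll a\log^2a$. It follows that
$$\phi(\nu)=1+O(a\log^2a),\qquad r\big(\phi(\mu)-\phi(\lambda)\big)\ll\nu|\log\nu|\ll a\log^2a.$$
Inserting this in $g(r,\Lambda(r))=0$, we obtain
$$r_0=\frac1a+O(\log^2a),\qquad D(r)\sim\frac1r,\qquad\phi(\Lambda(r))=\frac{a\,(r-r_0+O(\log^2a))}{r-1}.$$

At $\lambda=u$ we have $r\nu\le ru^r=o(h)$. So $k(r,u)\sim h^2e^{-hr}$ and $w_0(r)\sim h^2re^{-hr}$. In general $k(r,\lambda)\le\mu^r\log^2\mu\le r^{-2}$, and therefore
$$\int_r^\infty\frac{k(r,\Lambda(s))}{D(r)}\,se^{-hs}\,ds\ll\frac{re^{-hr}}{hr}\ll\sqrt a\,re^{-hr}.$$
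By induction $w_j\le O(\sqrt a)^jw_0$, whence $w(r)\sim h^2re^{-hr}$. In particular $\int_{r_0}^\infty w=o(1)$, so $r_1=r_0$ and
$$I\sim ah^2\int_{r_0}^\infty\big(r-r_0+O(\log^2a)\big)e^{-hr}\,dr\sim ae^{-hr_0}\sim ae^{-\sqrt{2/a}-2/3}.$$
Since $\Psi(a)-a^2=a(1-a)I/(1+I)$, this gives~\eqref{small} and completes the proof of Theorem~\ref{main}.

\begin{thebibliography}{99}

\bibitem{BBF} S.~Bettin, M.~Bordignon, and A.~Fazzari, \emph{On products of sets of natural density one}, arXiv:2504.01665 (2025).

\bibitem{BKS} S.~Bettin, D.~Koukoulopoulos, and C.~Sanna, \emph{A note on the natural density of product sets}, Bull. Lond. Math. Soc. \textbf{53} (2021), 1407--1413.

\bibitem{BDM} A.~Budhiraja, P.~Dupuis, and V.~Maroulas, \emph{Variational representations for continuous time processes}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{47} (2011), 725--747.

\bibitem{Burk} D.~L. Burkholder, \emph{Distribution function inequalities for martingales}, Ann. Probab. \textbf{1} (1973), 19--42.

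\bibitem{Erdos} P.~Erd\H{o}s, \emph{Some remarks on number theory}, Riveon Lematematika \textbf{9} (1955), 45--48.

\bibitem{FS} P.~L. Ferrari and H.~Spohn, \emph{Constrained Brownian motion: fluctuations away from circular and parabolic barriers}, Ann. Probab. \textbf{33} (2005), 1302--1325.

\bibitem{Smirnov} K.~Ford, \emph{Generalized Smirnov statistics and the distribution of prime factors}, Funct. Approx. Comment. Math. \textbf{37} (2007), 119--129.

\bibitem{Ford} K.~Ford, \emph{The distribution of integers with a divisor in a given interval}, Ann. of Math. (2) \textbf{168} (2008), 367--433.

\bibitem{HT} R.~R. Hall and G.~Tenenbaum, \emph{Divisors}, Cambridge Tracts in Mathematics 90, Cambridge University Press, 1988.

\bibitem{HHP} N.~Hegyv\'ari, F.~Hennecart, and P.~P. Pach, \emph{On the density of sumsets and product sets}, Australas. J. Combin. \textbf{74} (2019), 1--16.

\bibitem{KL} B.~Klartag and J.~Lehec, \emph{Poisson processes and a log-concave Bernstein theorem}, Studia Math. \textbf{247} (2019), 85--107.

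\bibitem{Mog} A.~A. Mogul'ski\u{\i}, \emph{Small deviations in a space of trajectories}, Theory Probab. Appl. \textbf{19} (1974), 726--736.

\end{thebibliography}

\end{document}
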